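\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{{\rm i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Universal rogue wave patterns for arbitrary internal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the patterns of high-order rogue waves when their internal parameters become large in an arbitrary way. The results apply to rogue waves with index jumps of 2 in the nonlinear Schr\"odinger, generalized derivative nonlinear Schr\"odinger, Boussinesq and Manakov equations. A rogue wave of order $N$ separates into rogue waves of orders $n_i$ with $\sum n_i(n_i+1)=N(N+1)$. It equals their product (their sum for the Boussinesq equation) up to an error $O(d^{-2})$ on the whole space-time plane, where $d$ is the smallest distance between them. No scaling law for the parameters and no hypothesis on roots is needed. We also prove the Clarkson--Mansfield conjecture for the second member of the Yablonskii--Vorob'ev hierarchy: its nonzero roots are simple for every $N$. Pentagon patterns, which rested on this conjecture, therefore occur at all orders.
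\end{abstract}

\maketitle

\section{Introduction}

Rogue waves are large, short-lived excitations of a uniform background. In integrable models they are described by rational solutions, beginning with Peregrine's solution of the nonlinear Schr\"odinger (NLS) equation \cite{Peregrine}. A rogue wave of order $N$ contains complex internal parameters $a_3,a_5,\dots,a_{2N-1}$ \cite{OY}, and it breaks into striking geometric patterns when these are large \cite{KAA}.

Yang and Yang explained these patterns when a single parameter $a_{2m+1}$ is large. They treated the NLS equation in \cite{YYnls}, and the generalized derivative NLS (GDNLS), Boussinesq and Manakov equations in \cite{YY}. Each nonzero root of the Yablonskii--Vorob'ev polynomial $Q_N^{[m]}$ carries a fundamental rogue wave, and the zero root carries a wave of lower order. For parameters of the form $a_k={\rm const}\cdot A^k$, Adler--Moser polynomials take over this role \cite{YYam}, and their nonzero multiple roots produce triangular clusters \cite{YYtri}. For the NLS equation, Lin and Ling \cite{LL} found further patterns by adding special lower-order terms to such parameters.

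Three limitations remain. First, each of these results prescribes how the parameters grow. Second, an isolated fundamental wave is approximated only to $O(d^{-1})$, where $d$ is its distance from its neighbors. Third, the theorems of \cite{YYnls,YY} assume the conjecture of Clarkson and Mansfield \cite{CM} that the nonzero roots of $Q_N^{[m]}$ are simple. This was proved for $m=1$ by Fukutani, Okamoto and Umemura \cite{FOU}, and recently for $N\le 2m+1$ by Wu and Zhang \cite{WZ}. To our knowledge, it has not been proved at all orders for any $m\ge2$.

In this paper, we remove the first two limitations, and we remove the third for $m=2$. We prove a decomposition into lower-order rogue waves that is uniform in all internal parameters, holds on the whole plane with error $O(d^{-2})$, and does not use the conjecture. The main tools are an exact formula linking rogue waves to Adler--Moser polynomials, and a compactness property of these polynomials. The conjecture for $m=2$ is proved separately, by a 2-adic argument.

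Section \ref{sec:pre} puts the rogue waves into a common form. The theorems are stated in Sec.~\ref{sec:res}, compared with earlier predictions in Sec.~\ref{sec:comp}, and proved in Sec.~\ref{sec:proof}. Section \ref{sec:sum} is a summary. The appendices derive the exact formula and show that GDNLS rogue waves are regular.

\section{Preliminaries}\label{sec:pre}

For a vector $\bm x=(x_1,x_2,\dots)$, write $x(\epsilon)=\sum_k x_k\epsilon^k$. The Schur polynomials are defined by $e^{x(\epsilon)}=\sum_j S_j(\bm x)\epsilon^j$, with $S_j=0$ for $j<0$. The variable $x_k$ has \emph{weight} $k$, and $\bm e_k$ is the $k$-th unit vector. Unless stated otherwise, every vector except $\bm s$ has only odd components, with index at most $2N-1$. An asterisk on a polynomial or series conjugates its coefficients, and $[\epsilon^k]$ extracts a coefficient. We put $M_n=n(n+1)/2$ and $M=M_N$.

\subsection{A common form of the rogue wave solutions}

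Fix a number $\kappa>0$, a series $\rho(\epsilon)=\epsilon\, e^{s(\epsilon)}$, and complex-valued linear forms $L_k(x,t)$ for odd $k$. We assume that $Z=L_1(x,t)$ maps the real $(x,t)$ plane bijectively onto $\mathbb C$. We use $Z$ as the coordinate of this plane and write $\bm L(Z)=(L_k)$. Define $\sigma_0=1$ and
\begin{equation}\label{sigma}
\sigma_n(\bm x^+,\bm x^-)=\det_{1\le i,j\le n}(\phi_{2i-1,2j-1}),\qquad
\phi_{i,j}=\sum_{\nu\ge0}\kappa^\nu S_{i-\nu}(\bm x^++\nu\bm s)\,S_{j-\nu}(\bm x^-+\nu\bm s^*).
\end{equation}
As in \cite{OY}, $\sigma_n(\bm x,\bm x^*)$ is the Gram determinant of linearly independent vectors, so it is positive. The solutions are determined by the ratio
\begin{equation}\label{R}
R_n(Z;\bm a)=\frac{\sigma_n(\bm x+\bm\delta^+,\bm x^*+\bm\delta^-)}{\sigma_n(\bm x,\bm x^*)},\qquad \bm x=\bm a+\bm L(Z),
\end{equation}
which is a polynomial in the auxiliary vectors $\bm\delta^\pm$. Here $\bm a$ is the vector of internal parameters. Its first component can be removed by a translation. We write $R_n[\bm\delta]$ for the value of $R_n$ at $\bm\delta^+=\bm\delta$, $\bm\delta^-=-\bm\delta^*$.

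\subsection{The four integrable systems}

The following solutions are quoted from \cite{YYnls} and from Lemmas 1--3 of \cite{YY}. A hat denotes a solution divided by its plane-wave background.

\emph{NLS equation.} For $\ii u_t+\frac12u_{xx}+|u|^2u=0$, we have $\kappa=1/4$, $\rho=2\tanh(\epsilon/2)$, $L_k=(x+2^{k-1}\ii t)/k!$, and $\hat u_N=R_N[\bm e_1]$.

\emph{GDNLS equations.} For
\begin{equation*}
\ii u_t+\tfrac12u_{xx}+\ii\gamma|u|^2u_x+\ii(\gamma-1)u^2u_x^*+\tfrac12(\gamma-1)(\gamma-2)|u|^4u=0
\end{equation*}
with background parameter $\alpha>0$, the quantities $\kappa$ and $\rho$ are as for the NLS equation, and $k!\,L_k=\sqrt\alpha\,x+[\sqrt\alpha(\alpha-1)+2^{k-1}\ii\alpha]t$. Let $\theta(\epsilon)$ be the odd part of $\ln(e^\epsilon-\ii\sqrt\alpha)$. Then
\begin{equation}\label{gd}
\hat u_N=e^{-2\ii(\gamma-1)\arg f_N}\,g_N/f_N,\qquad f_N=R_N[\bm\theta/2],\qquad g_N=R_N[\bm e_1-\bm\theta/2].
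\end{equation}
Appendix B shows that $f_N\ne0$. The argument is the continuous branch that vanishes at infinity.

\emph{Boussinesq equation.} For $u_{tt}+u_{xx}-(u^2)_{xx}-\frac13u_{xxxx}=0$, we have $u_N=2\partial_x^2\ln\sigma_N(\bm x,\bm x^*)$, where
\begin{equation*}
\kappa=\frac1{12},\qquad \rho=2\sqrt3\,\ii\tanh\frac\epsilon6\,\tanh\Big(\frac\epsilon6+\frac{2\pi\ii}3\Big),\qquad L_k=\frac{\sqrt3\,\ii\,(x+2^{k-1}\ii t)}{2\cdot3^k\,k!}.
\end{equation*}
The determinant in \cite{YY} equals $(-1)^N\sigma_N$, because $s_k^*=(-1)^ks_k$.

\emph{Manakov system.} Consider $(\ii\partial_t+\partial_x^2)u_j+(\varsigma_1|u_1|^2+\varsigma_2|u_2|^2)u_j=0$, with $\varsigma_j=\pm1$, background amplitudes $r_j$ and wavenumbers $k_j$. Let $\mathcal F(p)=2p+\sum_j\varsigma_jr_j^2/(p-\ii k_j)$, and let $p_0$ be a simple root of $\mathcal F'$ with $\Re p_0\neq0$. Let $p(\epsilon)=p_0+p_1\epsilon+\cdots$, with $p_1\ne0$, solve $\mathcal F(p)=\mathcal F(p_0)\cosh\epsilon$. Then
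\begin{equation*}
\kappa=\frac{|p_1|^2}{(p_0+p_0^*)^2},\qquad \rho=\frac{p_0+p_0^*}{p_1}\,\frac{p-p_0}{p+p_0^*},\qquad L_k=[\epsilon^k](px+\ii p^2t),
\end{equation*}
and $\hat u_{j,N}=R_N[\bm\theta_j]$, where $\theta_j(\epsilon)$ is the odd part of $\ln(p-\ii k_j)$.

Throughout, constants in $O(\cdot)$ and $\asymp$ may depend on $N$, on the system, and on a fixed bound for $\bm\delta^\pm$. \emph{They never depend on $\bm a$ or $Z$.} For a polynomial $T$, $\|T\|$ is the sum of the moduli of its coefficients, and errors in identities between polynomials refer to this norm.

\subsection{Adler--Moser and Yablonskii--Vorob'ev polynomials}

The Adler--Moser polynomials \cite{AM} are $\Theta_0=1$ and
\begin{equation}
\Theta_n(\bm x)=c_n\det_{1\le i,j\le n}S_{2i-j}(\bm x),\qquad c_n=\prod_{j=1}^n(2j-1)!!.
\end{equation}
They are homogeneous of weight $M_n$, monic in $x_1$, and independent of the even variables. Hence
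\begin{equation}\label{lead}
\Theta_n(\bm x)=x_1^{M_n}+(\mbox{monomials of ordinary degree at most }M_n-2).
\end{equation}
The Yablonskii--Vorob'ev hierarchy \cite{CM} is
\begin{equation}
Q_N^{[m]}(z)=\Theta_N\Big(z\bm e_1-\frac{4^m}{2m+1}\bm e_{2m+1}\Big).
\end{equation}
Its roots are invariant under rotation by $2\pi/(2m+1)$. The zero root has multiplicity $M_{N_0}$, where $0\le N_0\le m$ and $N\equiv N_0$ or $-N_0-1 \pmod{2m+1}$ \cite{YYnls}.

The first lemma says that $\sigma_n$ is obtained from $\Theta_n$ by a shift and by an operator that does not depend on $n$. Define $g_{kl}$ and $h_{kl}$, for $k,l\ge1$, by
\begin{equation}\label{gh}
\ln\frac{\rho(\epsilon)-\rho(\eta)}{\epsilon-\eta}=s(\epsilon)+s(\eta)+\sum g_{kl}\epsilon^k\eta^l,\qquad
-\ln[1-\kappa\rho(\epsilon)\rho^*(\eta)]=\sum h_{kl}\epsilon^k\eta^l .
\end{equation}
With $\partial_k^\pm=\partial/\partial\delta_k^\pm$, put
\begin{equation}
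\mathcal D=\sum_{k,l\ {\rm odd}}\Big(\tfrac12g_{kl}\partial_k^+\partial_l^++\tfrac12g_{kl}^*\partial_k^-\partial_l^-+h_{kl}\partial_k^+\partial_l^-\Big),\qquad
\cG[T]=e^{\mathcal D}\,T(\bm\delta^+)T^*(\bm\delta^-).
\end{equation}
We also need vectors $\bm b_n$ and $\bm v(\beta)$, with odd components
\begin{equation}\label{bv}
b_{n,k}=ns_k-\tfrac12[\epsilon^k]\ln\rho'(\epsilon),\qquad v_k(\beta)=\kappa\beta^*S_{k-1}(\bm s)-\beta S_{k+1}(-\bm s).
\end{equation}
In particular, $b_{n,1}=(n-1)s_1$ and $v_1=\kappa\beta^*+(s_2-s_1^2/2)\beta$.

\begin{quote}
\textbf{Lemma 1.} \emph{For every $n$,}
\begin{equation}\label{gauss}
\sigma_n(\bm x+\bm\delta^+,\bm x^*+\bm\delta^-)=\kappa^{n(n-1)/2}c_n^{-2}\,\cG[\Theta_n(\bm x+\bm b_n+\cdot\,)].
\end{equation}
\emph{Moreover, let $\ell(\beta)=\beta\delta_1^++\beta^*\delta_1^-$. For $|\beta|\le1$ and any polynomial $P(\bm\xi)$ of weight at most $M$,}
\begin{equation}\label{shift}
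\cG[(1+\beta\xi_1)P]=\big(1+\ell(\beta)\big)\,\cG[P(\bm v(\beta)+\cdot\,)]+O(|\beta|^2\|P\|^2).
\end{equation}
\end{quote}

The proof is in Appendix A. Next, let $\cA$ be the set of polynomials $T(\bm\xi)=K\Theta_n(\bm y+\bm\xi)$, with $K\ne0$, $0\le n\le N$ and arbitrary $\bm y$. By the \emph{roots} $\zeta_j$ of $T$ we mean those of $T(z\bm e_1)$, counted with multiplicity.

\begin{quote}
\textbf{Lemma 2.} (a) \emph{The set $\{T\in\cA:\|T\|=1\}$ is compact. On $\cA$,}
\begin{equation}\label{norm}
\cG[T]\big|_{\bm\delta^\pm=0}\asymp\|T\|^2\asymp|K|^2\prod_j(1+|\zeta_j|)^2 .
\end{equation}
(b) \emph{For $r>0$, each coefficient of weight $w$ in $T$ is $O\big(|K|\,r^{-w}\prod_j(r+|\zeta_j|)\big)$.}

(c) \emph{If $|\xi_k|\le r^k$ for all $k$, the roots of $T(\bm\xi+\cdot\,)$ can be matched with those of $T$ at distances $O(r)$.}
\end{quote}

This lemma is proved in Sec.~\ref{sec:proof}.

\section{Analytical results on rogue patterns}\label{sec:res}

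Put $\bm X(W)=\bm a+\bm b_N+\bm L(W)$, and let $\zeta_1(W),\dots,\zeta_M(W)$ be the roots in $z$ of
\begin{equation}\label{frozen}
\Theta_N\big(\bm X(W)+(z-W)\bm e_1\big).
\end{equation}
This is an Adler--Moser polynomial whose higher variables are frozen at the point $W$. Our first theorem locates the rogue wave for every value of its parameters.

\begin{quote}
\textbf{Theorem 1.} \emph{For every $\bm a$ there are points $Z_1,\dots,Z_M$, called cores, such that for every $W$ the roots of (\ref{frozen}) can be ordered with}
\begin{equation}\label{core}
\zeta_j(W)=Z_j+O\big((1+|W-Z_j|)^{1/3}\big).
\end{equation}
\emph{On the whole plane,}
\begin{equation}\label{global}
\sigma_N(\bm x,\bm x^*)\asymp\prod_{j=1}^M(1+|Z-Z_j|)^2,\qquad R_N(Z;\bm a)=1+O\Big(\frac1{1+\min_j|Z-Z_j|}\Big).
\end{equation}
\end{quote}

The second theorem is our main result. It describes the wave carried by each group of cores, and the way these waves combine.

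\begin{quote}
\textbf{Theorem 2.} \emph{For each $D\ge0$ there is a number $d_0$, independent of $\bm a$, with the following property. Suppose the cores are divided into clusters $\cC_i$, where $\cC_i$ consists of $\mu_i\geq1$ cores within distance $D$ of a point $W_i$. Suppose $|W_i-W_l|\ge d\ge d_0$ for $i\neq l$, and put $\beta_i=\sum_{l\ne i}\mu_l/(W_i-W_l)$. Then, with constants that may also depend on $D$:}
\begin{enumerate}
\item \emph{Each $\mu_i$ is a triangular number $M_{n_i}$, and there are $K_i\ne0$ and $\bm y_i=O(1)$ such that}
\begin{equation}\label{local}
\Theta_N(\bm X(W_i)+\bm\xi)=K_i\left[(1+\beta_i\xi_1)\,\Theta_{n_i}(\bm y_i+\bm\xi)+O(d^{-2})\right].
\end{equation}
\item \emph{For any such $\bm y_i$, put $\bm a^{(i)}=\bm y_i+\bm v(\beta_i)-\bm b_{n_i}$. Then, on the whole plane,}
\begin{equation}\label{prod}
R_N(Z;\bm a)=\prod_iR_{n_i}(Z-W_i;\bm a^{(i)})+O(d^{-2}).
\end{equation}
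\emph{For the NLS and GDNLS equations and for each Manakov component, this gives}
\begin{equation}\label{produ}
\hat u_N(Z;\bm a)=\prod_i\hat u_{n_i}(Z-W_i;\bm a^{(i)})+O(d^{-2}).
\end{equation}
\emph{For the Boussinesq equation, it gives}
\begin{equation}\label{sumu}
u_N(Z;\bm a)=\sum_iu_{n_i}(Z-W_i;\bm a^{(i)})+O(d^{-2}).
\end{equation}
\end{enumerate}
\end{quote}

\textbf{Note.} Theorem 2 covers every large-parameter limit. Take any sequence $\bm a\to\infty$ with $a_1=0$. Along a subsequence, each distance $|Z_j-Z_l|$ either stays bounded or tends to infinity. This defines clusters with $D$ fixed and $d\to\infty$. There is more than one cluster, since the proof shows that a single cluster has $\bm X(W_1)=O(1)$, which bounds $W_1$ and then $\bm a$.

The third theorem concerns the Clarkson--Mansfield conjecture.

\begin{quote}
\textbf{Theorem 3.} \emph{If $m$ is even, every nonzero root of $Q_N^{[m]}$ has multiplicity at most $m(m-1)/2$. In particular, all nonzero roots of $Q_N^{[2]}$ are simple, for every $N$.}
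\end{quote}

Finally, we specialize to the setting of \cite{YY}, where all ingredients become explicit. Here the constants also depend on the bound for the parameters that are not large.

\begin{quote}
\textbf{Theorem 4.} \emph{Let $a_1=0$, let $a_{2m+1}$ be large, where $1\le m\le N-1$, and let the other parameters be $O(1)$. Suppose that the nonzero roots of $Q_N^{[m]}$ are simple, as is the case if $m\le2$ or $N\le2m+1$. Define $\Omega$ by $\Omega^{2m+1}=-(2m+1)a_{2m+1}/4^m$. For each nonzero root $\zeta$ of $Q_N^{[m]}(z/\Omega)$, let $\Sigma_p=\sum_{\zeta'\ne\zeta}(\zeta-\zeta')^{-p}$, summed over the other roots with multiplicity, and put}
\begin{equation}\label{pos}
\hat Z_\zeta=\zeta-(N-1)s_1+3L_3(\zeta)\Sigma_2-\big(s_2-\tfrac12s_1^2\big)\Sigma_1-\kappa\Sigma_1^* .
\end{equation}
\emph{Let $\hat a_k=a_k+(N-N_0)s_k$ for odd $k\le2N_0-1$. Then, on the whole plane,}
\begin{equation}\label{single}
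\hat u_N(Z;\bm a)=\hat u_{N_0}(Z;\hat{\bm a})\prod_{\zeta\ne0}\hat u_1(Z-\hat Z_\zeta;\bm 0)+O\big(|a_{2m+1}|^{-2/(2m+1)}\big).
\end{equation}
\emph{For the Boussinesq equation the same holds for $u_N$, with the factors added instead of multiplied.}
\end{quote}

\section{Predicted rogue patterns and comparison with earlier ones}\label{sec:comp}

The first two terms of (\ref{pos}) give the positions found in \cite{YY}. For example, the Boussinesq equation has $s_1=2\ii/(3\sqrt3)$, and the second term is the known $x$-shift $-4(N-1)/3$. The last three terms are corrections of size $O(|\Omega|^{-1})$.

Two effects limit the outer approximation of \cite{YY} to $O(|\Omega|^{-1})$. One is this displacement, and the other is the slowly decaying tails of the neighboring waves. Formula (\ref{single}) includes both, which is why its error exponent is twice as large. In a bounded neighborhood of the origin, the local error $O(|a_{2m+1}|^{-1})$ of \cite{YY} remains sharper than our global one.

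When $a_k={\rm const}\cdot A^k$, Eq.~(\ref{core}) with $W=0$ places the cores within $O(A^{1/3})$ of the Adler--Moser roots. This is the size of the triangular clusters of \cite{YYtri}, so the exponent $1/3$ in Theorem 1 cannot be lowered.

Our theorems also apply when no single power law is present. For example,
\begin{equation*}
\Theta_3=x_1^6-15x_1^3x_3+45x_1x_5-45x_3^2 .
\end{equation*}
Take $a_3=A^3$ and $a_5=B^5$, with $1\ll A\ll B\ll A^{6/5}$. Five cores are asymptotic to the roots of $z^5=-45B^5$. The product of all six roots shows that the sixth core is asymptotic to $A^6/B^5$. The pattern is a pentagon whose inner wave moves away from the center on a second, independent scale. Theorem 2 represents it by six fundamental waves, with error $O(B^{-2})$.

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Proof of Lemma 2}

We use a finite-dimensional form of the Grassmannian description of $\tau$ functions, due to Sato and to Segal and Wilson \cite{SW}. Let $\partial=d/dz$. Let $\mathcal V$ be the set of $N$-dimensional spaces $V$ of polynomials of degree less than $2N$ such that $\partial^2V\subset V$. It is closed in a Grassmannian, hence compact. For a basis $f_1,\dots,f_N$ of $V$, put
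\begin{equation}\label{TV}
T_V(\bm\xi)=\det_{1\le i,j\le N}\big[\partial^{j-1}e^{\xi(\partial)}f_i\big]_{z=0}.
\end{equation}

The set of degrees occurring in $V$ is closed under $e\mapsto e-2$ for $e\ge2$. It therefore consists of an initial run of even numbers and an initial run of odd numbers. So it equals
\begin{equation}
E_n=\{0,1,\dots,N-n-1\}\cup\{N-n+1,N-n+3,\dots,N+n-1\}
\end{equation}
for some $0\le n\le N$. Thus $V$ contains all polynomials of degree less than $N-n$. If $n\geq1$, the space $\partial^{N-n}V$ is spanned by the even derivatives of a polynomial $g(\partial)z^{2n-1}$ with $g(0)\ne0$. Write $g$ as an even series times $e^{y(\epsilon)}$, where $y$ is the odd part of $\ln g$. Then
\begin{equation}\label{class}
\partial^{N-n}V=e^{y(\partial)}\,{\rm span}(z,z^3,\dots,z^{2n-1}),\qquad T_V=K\Theta_n(\bm y+\cdot\,),\quad K\neq0 .
\end{equation}
Conversely, every $n$ and $\bm y$ occur. Since $T_V\ne0$ depends continuously on $V$ up to a scalar, the unit sphere of $\cA$ is compact.

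On this sphere, $\cG[T]|_{\bm\delta^\pm=0}$ is positive by (\ref{gauss}), and $T(z\bm e_1)$ is never the zero polynomial. Compactness now gives (\ref{norm}), because a monic polynomial of bounded degree has norm comparable to $\prod(1+|\zeta_j|)$. Part (b) is (\ref{norm}) applied to $T(r\xi_1,r^3\xi_3,\dots)\in\cA$.

For (c), let $z$ be at distance at least $r'=Cr$ from all roots of $T$. By (b), the coefficients of weight $w$ in $T(z\bm e_1+\cdot\,)$ are $O(r'^{-w}|T(z\bm e_1)|)$. For large $C$, it follows that $T(z\bm e_1+\tau\bm\xi)\ne0$ for $0\le\tau\le1$. As $\tau$ varies, each root stays in one component of a union of at most $M$ discs of radius $r'$. This proves (c).

One more fact will be needed. Allow even variables in (\ref{TV}). The determinant does not depend on them, since $\partial^2$ is nilpotent on $V$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
T_V=\sum_{E=\{e_1<\dots<e_N\}}\pi_E\,\det[S_{e_i-j+1}(\bm\xi)],\qquad \pi_E=\det[f_i^{(e_j)}(0)] .
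\end{equation}
The determinants in this sum are Schur functions. They are linearly independent and have weights $|E|=\sum e_i-N(N-1)/2$. Hence $\pi_E$ is a fixed linear combination of the coefficients of weight $|E|$ in $T_V$. The Schur function of $E_n$ is $\Theta_n/c_n$, and $|E_n|=M_n$.

\subsection{Proof of Theorem 1}

Let $\mathcal Z(W)$ be the multiset of roots of (\ref{frozen}). When $W$ changes to $W'$, only the variables of weight at least 3 change, and they change by $O(|W-W'|)$. By Lemma 2(c), there is a bijection $\zeta\mapsto\zeta'$ from $\mathcal Z(W)$ to $\mathcal Z(W')$ with
\begin{equation}\label{match}
|\zeta-\zeta'|\le C\,(1+|W-W'|+|W-\zeta|)^{1/3}.
\end{equation}
The last term is not needed at this point, but it allows an induction. We show that any family of $M$-point multisets with property (\ref{match}) has cores satisfying (\ref{core}), with constants depending only on $C$ and $M$.

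Let $r(W)$ be the distance from $W$ to $\mathcal Z(W)$. If $W'$ is a nearest point of $\mathcal Z(W)$, then $r(W')\le C(1+2r(W))^{1/3}$. Iterating, we reach a point $Z_1$ with $r(Z_1)=O(1)$. By (\ref{match}), each $\mathcal Z(W)$ contains a point $\zeta_1(W)$ satisfying (\ref{core}). Delete this point from each multiset.

We claim that the remaining family satisfies (\ref{match}) with a larger constant. There is nothing to check if the bijection pairs the two deleted points. Otherwise it sends $\zeta_1(W)\mapsto\eta'$ and $\eta\mapsto\zeta_1(W')$, and we now pair $\eta$ with $\eta'$. Put
\begin{equation*}
\Lambda=1+|W-W'|+|W-Z_1|,\qquad \Lambda'=1+|W-W'|+|W-\eta| .
\end{equation*}
The points $\zeta_1(W)$, $\zeta_1(W')$ and $\eta'$ lie within $O(\Lambda^{1/3})$ of $Z_1$, and $|\eta-\zeta_1(W')|=O(\Lambda'^{1/3})$. Thus
\begin{equation*}
\Lambda\le\Lambda'+|\eta-Z_1|\le\Lambda'+O(\Lambda'^{1/3})+O(\Lambda^{1/3}).
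\end{equation*}
So $\Lambda=O(\Lambda')$ and $|\eta-\eta'|=O(\Lambda'^{1/3})$, as claimed. Induction on $M$ proves (\ref{core}).

By (\ref{core}), $1+|Z-\zeta_j(Z)|\asymp1+|Z-Z_j|$. The polynomial $T=\Theta_N(\bm X(Z)+\cdot\,)$ has roots $\zeta_j(Z)-Z$. Hence (\ref{gauss}) and (\ref{norm}) give the first estimate in (\ref{global}), and also $R_N=O(1)$. If $r=\min_j|Z-Z_j|$ is large, Lemma 2(b) gives $T/T(0)=1+O(r^{-1})$. This yields the second estimate and proves Theorem 1.

\subsection{Proof of Theorem 2}

Roots are always ordered as in (\ref{core}). For large $d$, the root $\zeta_j(W_i)$ is within $O(1)$ of $W_i$ if $j\in\cC_i$, and farther than $d/2$ from $W_i$ otherwise.

\emph{Step 1: the field of a distant cluster.} Let $\Lambda=|Z-W_l|\ge d/4$ and $|W-W_l|\le2\Lambda$. We claim that
\begin{equation}\label{far}
\sum_{j\in\cC_l}\frac1{Z-\zeta_j(W)}=\frac{\mu_l}{Z-W_l}+O(d^{-2}).
\end{equation}
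These roots lie within $O(\Lambda^{1/3})$ of $W_l$, so the claim is trivial for $\Lambda\ge d^2$. In general, the error equals
\begin{equation*}
\frac{F}{(Z-W_l)^2}+O(\Lambda^{-7/3}),\qquad F=\sum_{j\in\cC_l}\big(\zeta_j(W)-W_l\big).
\end{equation*}
It remains to show that $F=O(1)$ when $\Lambda\le d^2$.

Add complex increments $\xi_k$, $k\ge3$, to $\bm X(W_l)$. By Lemma 2(c), for a small fixed $\varepsilon$ and $|\xi_k|\le(\varepsilon d)^k$, the circle $|z-W_l|=d/4$ carries no root and encloses $\mu_l$ roots. The sum of their displacements from $W_l$ is holomorphic on this polydisc. It is $O(d)$ there and $O(1)$ at the center. Its value at $\xi_k=L_k(W-W_l)=O(d^2)$ is $F$. The Schwarz lemma gives $F=O(1)+O(d\cdot d^2/d^3)=O(1)$, which proves (\ref{far}).

\emph{Step 2: the local form.} Fix $i$, and write $\mu=\mu_i$. Let $T$ be the multiple of $\Theta_N(\bm X(W_i)+\cdot\,)$ for which
\begin{equation*}
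T(z\bm e_1)=P(z)H(z),\qquad P=\prod_{j\in\cC_i}\big(z+W_i-\zeta_j(W_i)\big),\qquad H=\prod_{j\notin\cC_i}\Big(1+\frac z{W_i-\zeta_j(W_i)}\Big).
\end{equation*}
By (\ref{far}), $H=1+\beta_iz+O(d^{-2})$. Lemma 2(b), with $r=1$ and with $r=d$, shows that
\begin{equation}\label{coef}
\mbox{the coefficients of weight $w$ in $T$ are } O\big(\min(1,d^{\mu-w})\big).
\end{equation}

Along any sequence with $d\to\infty$ and $\mu$ fixed, a subsequence of these polynomials converges in $\cA$. On the $\xi_1$ axis the limit is monic of degree $\mu$, so it is a translate of $\Theta_n$ with $M_n=\mu$. Consequently, for $d\ge d_0$, we have $\mu=M_n$, and the part of $T$ of weight $\mu$ is close to $\Theta_n$.

Write $T=T_V$. By (\ref{CB}), $|\pi_{E_n}|\asymp1$. Hence $V$ has a basis $f_e$, $e\in E_n$, such that for $l\in E_n$ the derivative $f_e^{(l)}(0)$ is 1 if $l=e$ and 0 otherwise. Cramer's rule and (\ref{coef}) give
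\begin{equation}\label{basis}
f_e^{(l)}(0)=\pm\frac{\pi_{(E_n\setminus\{e\})\cup\{l\}}}{\pi_{E_n}}=O\big(\min(1,d^{e-l})\big),\qquad l\notin E_n .
\end{equation}
Put $f=f_{N+n-1}$. If $n=N$, then (\ref{local}) holds exactly with $\bm y_i=\bm X(W_i)$. This vector is read off from $f$ as in (\ref{class}), so it is bounded.

Now let $n<N$. Replace the last $n+1$ basis vectors by $f^{(2n)},\dots,f'',f$. By (\ref{basis}), the change of basis is unitriangular up to $O(d^{-1})$. The other basis vectors are $f_e=z^e/e!+O(d^{-2})$, with $e\le N-n-2$. Up to a factor of modulus $\asymp1$ and an error $O(d^{-2})$, $T$ is therefore
\begin{equation}\label{small}
\det_{0\le p,q\le n}\big[\partial^{\,2p+q}e^{\xi(\partial)}h\big]_{z=0},\qquad h=f^{(N-n-1)} .
\end{equation}
Here $h^{(2n)}(0)=1$, $\beta':=h^{(2n+1)}(0)=O(d^{-1})$, and the higher derivatives at $0$ are $O(d^{-2})$.

Define a polynomial $G$ of degree $2n+1$ by $G(0)=0$ and $G^{(l+1)}(0)=h^{(l)}(0)-\beta'G^{(l)}(0)$ for $0\le l\le2n$. Then
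\begin{equation*}
h=G'+\beta'G+O(d^{-2}),\qquad G=g(\partial)\frac{z^{2n+1}}{(2n+1)!},
\end{equation*}
where $g$ has bounded coefficients and $g(0)=1+O(d^{-1})$. Let $y(\epsilon)$ be the odd part of $\ln g$. The even factor of $g$ acts on (\ref{small}) by row operations. So, with the same kind of factor and error, (\ref{small}) becomes
\begin{equation*}
\det[C_1+\beta'C_0,\dots,C_{n+1}+\beta'C_n]=\det[C_1+\beta'C_0,C_2,\dots,C_{n+1}]+O(d^{-2}),
\end{equation*}
where $C_q$ is the column with entries $S_{2n+1-2p-q}(\bm y+\bm\xi)$, $0\le p\le n$. The last row on the right is $(1+\beta'(y_1+\xi_1),0,\dots,0)$, and the complementary minor is $\pm\Theta_n(\bm y+\bm\xi)/c_n$. Thus
\begin{equation*}
T=K\left[(1+\beta'\xi_1)\Theta_n(\bm y+\bm\xi)+O(d^{-2})\right].
\end{equation*}

Restrict this identity to the $\xi_1$ axis, where $T=(1+\beta_iz)P+O(d^{-2})$. The coefficient of $z^\mu$ gives $K=1+O(d^{-1})$. The coefficient of $z^{\mu+1}$ then gives $\beta'=\beta_i+O(d^{-2})$. This proves (\ref{local}).

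For any $\bm y=\bm y_i$ satisfying (\ref{local}), multiply the restricted identity by $1-\beta_iz$ and compare the coefficients of $z^\mu$ again. We obtain $K=1+O(d^{-2})$ and
\begin{equation}\label{PTheta}
P(z)=\Theta_n(\bm y+z\bm e_1)+O(d^{-2}).
\end{equation}

\emph{Step 3: extension to distance $d/4$.} Let $\mathcal E=T-H(\xi_1)\Theta_n(\bm y+\bm\xi)$. By Step 2 and (\ref{coef}), its coefficients of weight $w$ are $O(\min(d^{-2},d^{\mu-w}))$. Suppose that every $\xi_k$ is $O(\lambda)$, where $1\le\lambda\le d$. A monomial of weight $w$ that contains some $\xi_k$ with $k\ge3$ is $O(\lambda^{w-2})$, so it contributes $O(d^{-2}\lambda^\mu)$ to $\mathcal E$. The remaining terms add up to $H(\xi_1)[P(\xi_1)-\Theta_n(\bm y+\xi_1\bm e_1)]$, which obeys the same bound by (\ref{PTheta}). Hence $\mathcal E=O(d^{-2}\lambda^\mu)$.

Now let $|Z-W_i|\le d/4$ and $\lambda=1+|Z-W_i|$. Put $P_Z(\bm\xi)=\Theta_n(\bm y+\bm L(Z-W_i)+\bm\xi)$. By (\ref{lead}),
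\begin{equation}\label{PZ}
\|P_Z\|\asymp\lambda^\mu,\qquad \|\partial P_Z/\partial\xi_k\|=O(\lambda^{\mu-1}).
\end{equation}
Also $|H(Z-W_i)|\asymp1$, and (\ref{far}) gives
\begin{equation*}
\frac{H(Z-W_i+\xi_1)}{H(Z-W_i)}=1+\beta(Z)\xi_1+O(d^{-2}),\qquad \beta(Z)=\sum_{l\ne i}\frac{\mu_l}{Z-W_l}.
\end{equation*}
Apply the bound on $\mathcal E$ at $\bm L(Z-W_i)+\bm\xi$, with $\bm\xi$ in the unit polydisc. It shows that $\Theta_N(\bm X(Z)+\bm\xi)$ is a constant multiple of
\begin{equation*}
(1+\beta(Z)\xi_1)P_Z(\bm\xi)+O(d^{-2}\lambda^\mu).
\end{equation*}

We now use (\ref{shift}). Since $\beta(Z)-\beta_i=O(\lambda d^{-2})$, Eq.~(\ref{PZ}) shows that replacing $\bm v(\beta(Z))$ by $\bm v(\beta_i)$ changes the shifted polynomial by $O(d^{-2}\lambda^\mu)$. The value of $\cG$ at $\bm\delta^\pm=0$ is $\asymp\lambda^{2\mu}$ by (\ref{norm}). Dividing by it, we get
\begin{equation}\label{near}
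R_N(Z;\bm a)=\big(1+\ell(\beta(Z))\big)\,R_{n_i}(Z-W_i;\bm a^{(i)})+O(d^{-2}),\qquad |Z-W_i|\le d/4 .
\end{equation}

\emph{Step 4: the product.} Suppose $|Z-W_l|\ge d/4$. By (\ref{lead}), the polynomial that Lemma 1 attaches to the $l$-th wave is a multiple of $1+\mu_l\xi_1/(Z-W_l)+O(d^{-2})$. So (\ref{shift}) with $P=1$ gives
\begin{equation}\label{tail}
R_{n_l}(Z-W_l;\bm a^{(l)})=1+\ell\Big(\frac{\mu_l}{Z-W_l}\Big)+O(d^{-2}).
\end{equation}
Equations (\ref{near}) and (\ref{tail}) prove (\ref{prod}) within distance $d/4$ of each $W_i$.

Elsewhere, Lemma 2(b) and (\ref{far}) with $W=Z$ show that $\Theta_N(\bm X(Z)+\bm\xi)$ is a multiple of $1+\xi_1\sum_l\mu_l/(Z-W_l)+O(d^{-2})$. Then (\ref{shift}) and (\ref{tail}) give (\ref{prod}) again.

\emph{Step 5: the solutions.} For the NLS and Manakov equations, (\ref{produ}) is a value of (\ref{prod}). For the Boussinesq equation, $u_N=2\partial_\tau^2\ln R_N|_{\tau=0}$, with $\bm\delta^+=\tau\,\partial_x\bm L$ and $\bm\delta^-=\tau\,\partial_x\bm L^*$. All ratios in (\ref{prod}) are polynomials in $\tau$ with bounded coefficients and constant term 1, so (\ref{sumu}) follows.

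For the GDNLS equations, $|f_n|\asymp1$ by Appendix B. The function $\arg f_N-\sum_i\arg f_{n_i}$ is continuous, vanishes at infinity, and by (\ref{prod}) stays within $O(d^{-2})$ of $2\pi\mathbb Z$. It is therefore $O(d^{-2})$, and (\ref{gd}) gives (\ref{produ}). Theorem 2 is proved.

\subsection{Proof of Theorem 3}

We turn a root into a Pad\'e approximation problem and study that problem 2-adically. Related Hankel determinants appear in \cite{BBB}, and divisibility properties of the coefficients of $Q_N^{[1]}$ were studied in \cite{KO,Rof}.

By homogeneity, we may replace $Q_N^{[m]}(z_0)$ by $\Theta_N(\bm x)$ with
\begin{equation*}
x(\epsilon)=z_0\epsilon+\frac{\epsilon^{2m+1}}{2m+1}.
\end{equation*}
Let $z_0$ be a root. It is an algebraic number. The polynomial $\Theta_N(\bm x+z\bm e_1)$ is a multiple of the Wronskian of $V=e^{x(\partial)}{\rm span}(z,z^3,\dots,z^{2N-1})$.

The orders of vanishing at $z=0$ that occur in $V$ are closed under $e\mapsto e-2$ for $e\geq2$. They therefore form a set $E_n$, and the multiplicity of $z_0$ is $|E_n|=M_n$, as is known \cite{AMM,YYtri}. We will show that $n\le m$, and that $n=m$ forces $z_0=0$. This gives the bound $M_{m-1}$.

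Since $N-n\notin E_n$, the functional $f^{(N-n)}(0)$ is a combination of lower derivatives on $V$. Equivalently, there is a monic polynomial $A$ of degree $r=N-n$, with algebraic coefficients, such that
\begin{equation}\label{pade}
A(\epsilon)e^{x(\epsilon)}-A(-\epsilon)e^{-x(\epsilon)}=O(\epsilon^{2N+1}).
\end{equation}
The Wronskian of the two terms is $O(\epsilon^{2N})$. It is also a polynomial of degree exactly $2r+2m$. Hence $n\le m$.

Assume that $n=m$. Then this Wronskian is a monomial. Put $w=\epsilon^2$, $A=E(w)+\epsilon F(w)$ and $\vartheta=z_0+w^m$. The Wronskian identity reads
\begin{equation}\label{wr}
C+\vartheta B=(-1)^rw^N,\qquad B=E^2-wF^2=A(\epsilon)A(-\epsilon),\qquad C=EF+2w(EF'-E'F).
\end{equation}
As polynomials in $w$, $\deg B=r$ and $\deg C\le r-1$. Embed all coefficients in a finite extension of $\mathbb Q_2$ that contains the $(2m+1)$-th roots of unity. A bar denotes reduction to its residue field, which has characteristic 2.

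\emph{Step 1: $z_0$ and the coefficients of $A$ are 2-adic integers.} Use the multiplicative Gauss norm $|\sum u_j\epsilon^j|_\tau=\max_j|u_j|_2\,\tau^j$. For $\tau>1$,
\begin{equation*}
|C|_\tau\le|A|_\tau^2/\tau<|\vartheta|_\tau|A|_\tau^2=|\vartheta B|_\tau .
\end{equation*}
So (\ref{wr}) gives $|\vartheta|_\tau|A|_\tau^2=\tau^{2N}$. Let $\tau\to1$. Since $\vartheta$ and $A$ are monic, $|\vartheta|_1=|A|_1=1$.

\emph{Step 2: $\bar E$ and $\bar F$ are coprime.} Write $\tanh x(\epsilon)=\epsilon Y(w)$. Then
\begin{equation}\label{ric}
Y+2wY'=\vartheta(1-wY^2),\qquad F+YE\equiv0 \pmod{w^N},
\end{equation}
where the second relation is (\ref{pade}). Solving the first relation term by term requires division by odd integers only. So $Y$ has integral coefficients, and $\bar Y=\bar\vartheta(1+w\bar Y^2)$.

The reduction of (\ref{wr}) is $\bar E\bar F+\bar\vartheta(\bar E^2+w\bar F^2)=w^N$. Hence $\gcd(\bar E,\bar F)=w^j$ for some $j$. With $\bar E=w^jE_*$ and $\bar F=w^jF_*$, we get
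\begin{equation*}
E_*F_*+\bar\vartheta(E_*^2+wF_*^2)=w^{N-2j}.
\end{equation*}
But $F_*\equiv\bar YE_*\pmod{w^{N-j}}$, so the left side is divisible by $w^{N-j}$. Therefore $j=0$.

\emph{Step 3: the solution is unramified.} Regard $\vartheta$ as an unknown monic polynomial of degree $m$. The coefficients of $w^0,\dots,w^{N-1}$ in (\ref{wr}) give $N$ polynomial equations over $\mathbb Z$ for the $r+m=N$ lower coefficients of $A$ and $\vartheta$. In characteristic 2, the linearization of this system at our solution is
\begin{equation*}
(\dot A,\dot\vartheta)\mapsto\dot E\bar F+\bar E\dot F+\dot\vartheta\bar B,\qquad \deg_\epsilon\dot A<r,\quad\deg_w\dot\vartheta<m .
\end{equation*}
Suppose this vanishes. The first two terms have degree less than $r=\deg\bar B$, so $\dot\vartheta=0$. By Step 2, $(\dot E,\dot F)$ is then a polynomial multiple of $(\bar E,\bar F)$. Since $\deg\dot A<\deg\bar A$, we get $\dot A=0$.

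The Jacobian is therefore invertible. By Hensel's lemma, $(A,\vartheta)$ is the only solution with its reduction, and it lies in an unramified extension of $\mathbb Q_2$. In particular, any of its coefficients that reduces to zero is divisible by 2.

\emph{Step 4: $\bar z_0=0$.} Write $A=\sum_jA_j\epsilon^{r-j}$ and $B=(-1)^r\sum_jB_jw^{r-j}$, where $A_0=1$ and $A_j=B_j=0$ for $j>r$. Then
\begin{equation}\label{graeffe}
B_j=(-1)^jA_j^2+2\sum_{i=0}^{j-1}(-1)^iA_iA_{2j-i}.
\end{equation}
The coefficients of $w^{N-1},\dots,w^{N-m}$ in (\ref{wr}) give
\begin{equation*}
B_1=\dots=B_{m-1}=0,\qquad B_m=-z_0 .
\end{equation*}
By (\ref{graeffe}), $\bar A_1=\dots=\bar A_{m-1}=0$. By Step 3, these coefficients are divisible by 2. Since $m$ is even, we may take $j=m/2$ in (\ref{graeffe}), and we find
\begin{equation*}
0=B_{m/2}\equiv2A_m\pmod4 .
\end{equation*}
Hence $\bar A_m=0$, and $\bar z_0=\bar A_m^2=0$.

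\emph{Step 5: $z_0=0$.} Let $\omega\ne1$ be a $(2m+1)$-th root of unity. Then $\tilde A(\epsilon)=\omega^{-r}A(\omega\epsilon)$ satisfies (\ref{pade}) with $z_0$ replaced by $\omega z_0$. By Step 4, the two solutions have the same $\bar\vartheta$, and hence the same $\bar Y$.

By (\ref{ric}), the reduction of $E\tilde F-\tilde EF$ is divisible by $w^N$. Its degree is less than $N$, so it is zero. Both reduced pairs are coprime and both polynomials are monic, so $A$ and $\tilde A$ have the same reduction. The uniqueness in Step 3 gives $\omega z_0=z_0$. Thus $z_0=0$, and Theorem 3 is proved.

\subsection{Proof of Theorem 4}

The listed cases of simplicity follow from \cite{FOU} for $m=1$, from Theorem 3 for $m=2$, and from Theorem 1.1 of \cite{WZ} for $N\le2m+1$.

The numbers $\zeta$ are the roots of $\Theta_N(z\bm e_1+a_{2m+1}\bm e_{2m+1})$. Add increments $\xi_k$, $k\geq3$, to the higher variables. By Lemma 2(c), each nonzero root continues holomorphically to a polydisc $|\xi_k|\le(\varepsilon|\Omega|)^k$, where it is $O(|\Omega|)$.

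Its $\xi_3$ derivative is given by the pole dynamics of the Korteweg--de Vries equation \cite{AMM,AM}. Indeed, $\Theta=\Theta_N$ satisfies
\begin{equation*}
\Theta\Theta_{1111}-4\Theta_1\Theta_{111}+3\Theta_{11}^2=4(\Theta\Theta_{13}-\Theta_1\Theta_3),
\end{equation*}
where subscripts here denote derivatives in $x_1$ and $x_3$. At a simple root, this gives
\begin{equation*}
-\frac{\Theta_3}{\Theta_1}=\frac34\Big(\frac{\Theta_{11}}{\Theta_1}\Big)^2-\frac{\Theta_{111}}{\Theta_1}=3\Sigma_2 .
\end{equation*}
By Cauchy's estimates, for $\xi_k=O(|\Omega|)$ the perturbed root is
\begin{equation}\label{pert}
\zeta+3\xi_3\Sigma_2+O(|\Omega|^{-3}).
\end{equation}

By Lemma 2(c) and (\ref{core}) at $W=0$, there are $M_{N_0}$ cores of size $O(1)$, and one core $Z_j$ within $O(|\Omega|^{1/3})$ of each nonzero $\zeta$. Taking $W=Z_j$ in (\ref{core}) and using (\ref{pert}) improves this to $Z_j=\zeta+O(1)$. So Theorem 2 applies with $d\asymp|\Omega|$. We take the centers $\zeta-(N-1)s_1$, together with $0$ if $N_0>0$.

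For an outer cluster, $\beta_i=\Sigma_1+O(|\Omega|^{-2})$ and $\xi_3=L_3(\zeta)+O(1)$. Equations (\ref{PTheta}) and (\ref{pert}) give $y_1=-3L_3(\zeta)\Sigma_2+O(|\Omega|^{-2})$. Since $b_{1,1}=0$, the fundamental wave is centered at $W_i-y_1-v_1(\beta_i)$. This equals $\hat Z_\zeta+O(|\Omega|^{-2})$.

For the central cluster, $\beta_i=O(|\Omega|^{-2})$, because $\sum_{\zeta\ne0}\zeta^{-1}=0$ by rotational symmetry. Expand $\Theta_N(a_{2m+1}\bm e_{2m+1}+\bm\xi)$ in powers of $a_{2m+1}$. The leading coefficient belongs to $\cA$ by Lemma 2(a), and it is homogeneous, so it is a multiple of some $\Theta_n(\bm\xi)$. Its restriction to the $\xi_1$ axis shows that $n=N_0$. The remaining terms are smaller by $O(|a_{2m+1}|^{-1})$. Hence (\ref{local}) holds with $y_k=a_k+b_{N,k}$ for $k\le2N_0-1$, and the central wave has parameters $\hat{\bm a}+O(|\Omega|^{-2})$.

Finally, by (\ref{gauss}) and (\ref{norm}), changing a parameter vector by $O(|\Omega|^{-2})$ changes $R_n$ by $O(|\Omega|^{-2})$, uniformly in $Z$. So (\ref{prod}) holds with the stated positions and parameters. Step 5 of the proof of Theorem 2 then gives (\ref{single}).

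\section{Summary and discussion}\label{sec:sum}

However the internal parameters grow, the rogue waves considered here separate into rogue waves of the same family, and the triangular numbers of their orders add up to $N(N+1)/2$. After an explicit first-order shift of their parameters, their superposition is accurate to $O(d^{-2})$ everywhere. This decomposition is universal, since the proof of (\ref{prod}) uses only the form (\ref{sigma}), the positivity of $\kappa$, and the invertibility of $L_1$.

We have also proved that the nonzero roots of $Q_N^{[2]}$ are simple for all $N$. We have not proved the Clarkson--Mansfield conjecture for $m\ge3$ and $N>2m+1$. In that range Theorem 4 remains conditional, while Theorems 1 and 2 hold regardless.

Our constants come from compactness and are not explicit. Rogue waves with index jumps of 3, which lead to Okamoto polynomials \cite{YYok}, are outside the class studied here.

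\begin{center}\textbf{Appendix A}\end{center}

In this appendix, we prove Lemma 1. The calculation is a two-variable form of the standard change of local coordinate for $\tau$ functions, and the $g_{kl}$ are the Grunsky coefficients of $\rho$.

The generating function of $\phi_{i,j}$ is $e^{x^+(\epsilon)+x^-(\eta)}/[1-\kappa\rho(\epsilon)\rho^*(\eta)]$. Use one variable $\epsilon_i$ for each row and one variable $\eta_j$ for each column. By Cauchy's determinant formula, $\sigma_n$ is the coefficient of $\prod_i\epsilon_i^{2i-1}\eta_i^{2i-1}$ in
\begin{equation*}
\kappa^{n(n-1)/2}\,\frac{\Delta(\rho(\epsilon))\,\Delta(\rho^*(\eta))}{\prod_{i,j}[1-\kappa\rho(\epsilon_i)\rho^*(\eta_j)]}\prod_ie^{x^+(\epsilon_i)+x^-(\eta_i)},
\end{equation*}
where $\Delta$ is the Vandermonde product. Put $P_k=\sum_i\epsilon_i^k$ and $P'_k=\sum_i\eta_i^k$. By (\ref{gh}),
\begin{equation*}
\ln\frac{\Delta(\rho(\epsilon))}{\Delta(\epsilon)}=\sum_i\Big[n\,s(\epsilon_i)-\tfrac12\ln\rho'(\epsilon_i)\Big]+\tfrac12\sum g_{kl}P_kP_l ,
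\end{equation*}
and the denominator contributes $\exp\sum h_{kl}P_kP'_l$.

The coefficient of $\prod_i\epsilon_i^{2i-1}$ in $\Delta(\epsilon)\prod_ie^{x^+(\epsilon_i)}$ is $\Theta_n(\bm x^+)/c_n$. Multiplication by $P_k$ acts on it as $\partial/\partial x_k^+$, which gives zero for even $k$. The same holds for the $\eta$ variables. The linear terms produce the shifts $\bm b_n$ and $\bm b_n^*$, and the quadratic terms produce $e^{\mathcal D}$. This proves (\ref{gauss}). It also shows that even components of $\bm x^\pm$ do not affect $\sigma_n$.

The terms linear in $\eta$ in (\ref{gh}) give $g_{k1}=-S_{k+1}(-\bm s)$ and $h_{k1}=h_{1k}^*=\kappa S_{k-1}(\bm s)$. Therefore
\begin{equation*}
e^{\mathcal D}\,\ell(\beta)=\Big(\ell(\beta)+\sum_k\big(v_k\partial_k^++v_k^*\partial_k^-\big)\Big)e^{\mathcal D},
\end{equation*}
with $v_k$ as in (\ref{bv}). So the two sides of (\ref{shift}) agree to first order in $\beta$ and $\beta^*$. Both are polynomial in these variables and sesquilinear in $P$, which gives the stated remainder.

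\begin{center}\textbf{Appendix B}\end{center}

In this appendix, we show that $|f_n|\asymp1$ for the GDNLS equations. By Lemmas 1 and 2(a), it is enough to prove that $\sigma_n(\bm x+\bm\theta,\bm x^*)\ne0$ for all $\bm x$ and $n$.

Put $p=e^\epsilon$ and $q=e^\eta$, so that $1-\rho(\epsilon)\rho(\eta)/4=2(p+q)/[(p+1)(q+1)]$. Let $U$ be the span of the functions
\begin{equation*}
\varphi_i(z)=[\epsilon^{2i-1}]\,(p+1)e^{x(\epsilon)+pz},\qquad1\le i\le n .
\end{equation*}
Each $\varphi_i$ is $e^z$ times a polynomial of degree $2i-1$. Let $\langle\varphi,\psi\rangle=\int_{-\infty}^0\varphi\psi^*dz$ and $\nabla=\partial-\ii\sqrt\alpha$. The generating function in Appendix A shows that $\sigma_n(\bm x+\bm\theta,\bm x^*)$ is a nonzero multiple of $\det\langle\nabla\varphi_i,\varphi_j\rangle$. So we must show that the space
\begin{equation*}
\mathcal N=\{\varphi\in U:\ \langle\nabla\varphi,\psi\rangle=0\ \mbox{for all }\psi\in U\}
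\end{equation*}
is zero.

Let $I=\int_{-\infty}^z$ and $J=\partial+I$. The operator $J$ multiplies the generating function by $2\cosh\epsilon$. It therefore acts on $U$ as a single Jordan block with eigenvector $\varphi_1$. Integration by parts gives
\begin{equation}\label{parts}
\Re\langle\nabla\psi,\psi\rangle=\tfrac12|\psi(0)|^2,\qquad
\langle J\chi,\psi\rangle+\langle\chi,J\psi\rangle=\chi(0)\psi(0)^*+I\chi(0)\,I\psi(0)^* .
\end{equation}

Let $\varphi\in\mathcal N$. The first identity gives $\varphi(0)=0$. Next,
\begin{equation*}
0=\langle\nabla\varphi,J\varphi\rangle=\langle\nabla\varphi,\nabla\varphi\rangle-\langle\varphi,\varphi\rangle-\ii\sqrt\alpha\,\langle\varphi,I\varphi\rangle .
\end{equation*}
The imaginary part gives $I\varphi(0)=0$. The second identity in (\ref{parts}), with $\chi=\nabla\varphi$, now gives
\begin{equation*}
\langle\nabla J\varphi,\psi\rangle=\varphi'(0)\psi(0)^*,\qquad\psi\in U .
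\end{equation*}
Take $\psi=J\varphi$, for which $\psi(0)=\varphi'(0)$. The real part reads $\frac12|\varphi'(0)|^2=|\varphi'(0)|^2$. Hence $\varphi'(0)=0$, and $J\varphi\in\mathcal N$.

Thus $\mathcal N$ is invariant under $J$, and all its elements have a double zero at the origin. If $\mathcal N$ were nonzero, it would contain $\varphi_1$, which has no double zero. Therefore $\mathcal N=0$.

\end{document}
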